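\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Db}{\mathcal D_\infty}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Regularity of Interacting Bessel Processes\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andres and von Renesse proved that a system of particles on an interval, with
nearest neighbor Coulomb interaction and reflection, is a Feller process, and
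that its semigroup contracts Lipschitz constants when the interaction is
repulsive. We give a short proof of both statements, with the same constant.

A single argument gives the Feller property for all interaction strengths. It
uses a quadratic barrier to move the maximum of a rescaled solution into the
interior of the state space, where Hopf's maximum principle applies. No
weighted potential theory is needed. The strong Feller property follows as a
corollary.
\end{abstract}

\section{Introduction and Main Results}

A symmetric Dirichlet form produces a reflecting diffusion under very weak
assumptions, but in general only outside an exceptional set of starting points.
Removing this set is a question of boundary regularity. For Brownian motion in
Lipschitz domains it was answered by Bass and Hsu \cite{BH}. The question is
more delicate when the invariant density vanishes or explodes on the boundary.

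We consider the model of Andres and von Renesse \cite{AvR09}, which arises in
the particle approximation \cite{AvR10} of the Wasserstein diffusion. Fix
$N\ge1$ and $\beta>0$, and put $\delta=\beta/(N+1)$. On the simplex
\[
 \Sigma=\{x\in\R^N:\ 0<x^1<\dots<x^N<1\}
\]
define the gaps $g_i(x)=x^{i+1}-x^i$ for $i=0,\dots,N$, where $x^0=0$ and
$x^{N+1}=1$. Their gradients are constant vectors $n_i=\nabla g_i$. Let $q$
denote both the probability measure
\[
 q(dx)=\frac1{Z_\beta}\prod_{i=0}^N g_i(x)^{\delta-1}\,dx
\]
on $\Sigma$ and its density. Let $\E$ be the closure in $L^2(q)$ of
\[
 \E(f,f)=\int_\Sigma|\nabla f|^2\,dq,\qquad f\in C^\infty(\Sb),
\]
with generator $\cL$ and semigroup $P_t=e^{t\cL}$. The corresponding
differential expression is
\begin{equation}\label{L}
 Lf=\frac1q\dive(q\nabla f)
   =\Delta f+(\delta-1)\sum_{i=0}^N\frac{n_i\cdot\nabla f}{g_i}.
\end{equation}
Thus neighboring particles attract each other if $\delta<1$ and repel each other
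if $\delta>1$. Our aim is a simple proof of the main theorem of \cite{AvR09}.

\begin{theorem}[{\cite[Theorem 1.1]{AvR09}}]\label{main}
For every $\beta>0$, $(P_t)$ restricts to a strongly continuous contraction
semigroup on $C(\Sb)$ with the supremum norm. Hence $\E$ generates a Feller
process on $\Sb$. If $\beta\ge N+1$, then for all $t>0$ and all Lipschitz
functions $f$ on $\Sb$,
\begin{equation}\label{contraction}
 \Lip(P_tf)\le \exp\Bigl(-\Bigl(\frac\beta{N+1}-1\Bigr)k_N\,t\Bigr)\Lip(f),
 \qquad k_N=4\sin^2\frac{\pi}{2N+2}.
\end{equation}
\end{theorem}

The constant $k_N$ is the one obtained in \cite{AvR09}. The journal version
\cite{AvR12} of that paper establishes the strong Feller property. This too
follows from our argument, with a short addition.

\begin{corollary}\label{strong}
For all $\beta>0$ and $t>0$, $P_t$ maps $L^2(q)$ into $C(\Sb)$, and the Feller
process of Theorem~\ref{main} is strong Feller.
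\end{corollary}

The proof in \cite{AvR09} treats the two regimes separately. For $\delta<1$ the
weight is reflected to a Muckenhoupt weight on $\R^N$. The authors then apply
the weighted Poincar\'e inequality \cite{FKS}, Sturm's parabolic regularity
theory \cite{St} and a Wiener test \cite{FJK}. They glue stopped processes
together and identify the result by a Markov uniqueness theorem. For
$\delta\ge1$ they use coupling and the stability theory of Ambrosio, Savar\'e
and Zambotti \cite{ASZ}. In \cite{AvR12} the attractive case again rests on
potential theory for Muckenhoupt weights. For related weights, regularity is
obtained by Moser's method in \cite{EM}. It is obtained by blow-up and Liouville
theorems in \cite{CFPV}, where the faces must be orthogonal, which ours are not.

None of these results is used here. Apart from basic facts on Dirichlet forms,
the proof of Theorem~\ref{main} needs only interior regularity for the ordinary
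Laplacian and Hopf's maximum principle. The results of \cite{AvR09} on Markov
uniqueness and semi-martingales are neither used nor reproved.

\medskip
\noindent\textit{Strategy of proof.}
The main point is that $u$ is continuous on $\Sb$ whenever $u$ and $\cL u$ are
bounded. We rescale $u$ at a boundary point $z$ and obtain a solution $V$ in the
open tangent cone, bounded above by $M=\limsup_{x\to z}u(x)$. Among the points
of the closed cone at which the rescaled functions approach $M$, we pick one
with the fewest collisions. A quadratic barrier shows that it has no collisions
at all. So $V$ attains the value $M$ in the interior, and is constant by Hopf's
principle. The same reasoning applies to $\liminf_{x\to z}u(x)$, and the two
limits agree. The estimate \eqref{contraction} comes from the same comparison
principle that justifies the barrier, applied to $u(x)-u(y)$.

The individual devices are known. Combining a barrier with interior estimates to
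control boundary oscillation is classical, see e.g.\ Krylov \cite{Kr}, and the
upper limit in Lemma~\ref{attain} is the half-relaxed limit of Barles and
Perthame \cite{BP}. The barrier expresses the fact that the distance to a
$k$-fold collision set behaves like a Bessel process, here of dimension
$k\delta>0$. The analogous fact is central to Tardy's probabilistic proof of the
Feller property for the Keller--Segel system \cite{Ta}. The two-point argument
is the doubling of variables of Ishii and Lions \cite{IL}, an analytic form of
coupling \cite{PP}, with convexity used at the boundary as is usual for Neumann
problems. What we add is their combination with the choice of a maximum point
with fewest collisions, which handles all corners and all $\delta>0$ at once.

\section{Dirichlet Form and Comparison Principle}

We use the following standard facts, cf.\ \cite[Chapter 1]{FOT}. The operators
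$P_t$ and $\lambda(\lambda-\cL)^{-1}$, $\lambda>0$, preserve positivity and are
contractions in $L^\infty$. Since $q$ is smooth and positive in $\Sigma$, we
have $D(\E)\subset H^1_{\rm loc}(\Sigma)$, and $\E$ is given on $D(\E)$ by the
same integral. The space $D(\E)$ contains the Lipschitz functions, by
mollification. It is stable under multiplication by smooth functions and under
$v\mapsto v^+$, and $\E(v^+,v^+)\le\E(v,v)$.

For $x\in\Sb$ let $I(x)=\{i:g_i(x)=0\}$ be the set of collisions. It has at most
$N$ elements. Up to scalars, the only linear relation among the $n_i$ is
$\sum_in_i=0$, so any $N$ of them are linearly independent. We work with the
class
\[
 \Db=\{u\in D(\cL):\ u\in L^\infty,\ \cL u\in L^\infty\}.
\]

In the interior the drift can be removed. If $u\in\Db$ and $s=\sqrt q$, then
\begin{equation}\label{poisson}
 \Delta(su)=s\,\cL u+u\,\Delta s
\end{equation}
in the sense of distributions on $\Sigma$. Recall the classical interior theory
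of Poisson's equation, obtained by writing a solution as a Newtonian potential
plus a harmonic function \cite[Theorem 2.10, Lemmas 4.1 and 4.2]{GT}:

\begin{itemize}
\item[(P)] If $W$ and $\Delta W$ are bounded in an open set $U$, then
$W\in C^1(U)$ and
$\sup_F|\nabla W|\le C_{F,U}(\|W\|_\infty+\|\Delta W\|_\infty)$ for each compact
$F\subset U$. If $\Delta W$ is also locally Lipschitz, then $W\in C^2(U)$.
\end{itemize}
In particular $\Db\subset C^1(\Sigma)$. For $u\in\Db$ and $x\in\Sb$ we put
\[
 u^*(x)=\limsup_{\Sigma\ni y\to x}u(y).
\]
This function is bounded and upper semicontinuous on $\Sb$, and equals $u$ on
$\Sigma$.

\begin{lemma}[Integration by parts]\label{ibp}
Let $\varphi\in C^\infty(\Sb)$ and let $v\ge0$ be Lipschitz on $\Sb$. Suppose
that for some $C\ge0$ we have $L\varphi\le C$ and
$n_i\cdot\nabla\varphi\le Cg_i$, $i=0,\dots,N$, on $\Sigma\cap\{v>0\}$. Then
\[
 \E(\varphi,v)\ge-\int v\,L\varphi\,dq .
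\]
\end{lemma}

\begin{proof}
Let $\gamma=\min_ig_i$ and $\theta_\eps=\min\{1,(\gamma/\eps-1)^+\}$. The
Lipschitz function $\theta_\eps v$ has compact support in $\Sigma$, so
\[
 -\int\theta_\eps v\,L\varphi\,dq
 =\int\theta_\eps\nabla\varphi\cdot\nabla v\,dq
  +\int v\,\nabla\varphi\cdot\nabla\theta_\eps\,dq .
\]
Almost everywhere, either $\nabla\theta_\eps=0$, or
$\nabla\theta_\eps=n_i/\eps$ for some $i$ with $g_i<2\eps$. Hence the last
integral is at most $2C\|v\|_\infty\,q(\gamma<2\eps)$, which tends to $0$ as
$\eps\downarrow0$. Since $\theta_\eps\uparrow1$ on $\Sigma$, the claim follows by
monotone convergence on the left and dominated convergence in the middle term.
\end{proof}

\begin{proposition}[Comparison]\label{comp}
Let $u\in\Db$, let $B\subset\R^N$ be an open ball, and let $\varphi$ be smooth
near $\overline B$. Assume that
\begin{itemize}
\item[i)] $\sup_{B\cap\Sigma}L\varphi<-\|\cL u\|_\infty$;
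\item[ii)] for each $i$, either $n_i\cdot\nabla\varphi\le0$ on $B\cap\Sigma$, or
$g_i>0$ on $\overline B$.
\end{itemize}
If $a\in\R$ and $u^*-\varphi\le a$ on $\partial B\cap\Sb$, then
$u^*-\varphi\le a$ on $B\cap\Sb$.
\end{proposition}

\begin{proof}
We may take $\varphi$ smooth on $\R^N$. After adding a constant to $\varphi$, it
suffices to show that $u^*<\varphi$ on $\partial B\cap\Sb$ implies
$u\le\varphi$ on $B\cap\Sigma$. The set
$\{u^*\ge\varphi\}\cap\overline B\cap\Sb$ is then a compact subset of $B$. Choose
$0\le\chi\in C_c^\infty(B)$ equal to $1$ on it. Then
\[
 v:=\mathbf 1_B\,(u-\varphi)^+=\bigl(\chi(u-\varphi)\bigr)^+\in D(\E).
\]
Let $u_k\in C^\infty(\Sb)$ converge to $u$ in $D(\E)$. The Lipschitz functions
$v_k=(\chi(u_k-\varphi))^+$ converge to $v$ in $L^2(q)$ and are bounded in
$D(\E)$, so they converge weakly in $D(\E)$. By i) and ii), Lemma~\ref{ibp}
applies to $\varphi$ and $v_k$. With $b=\sup_{B\cap\Sigma}L\varphi$, we obtain
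$\E(\varphi,v)\ge-b\int v\,dq$ in the limit. Therefore
\[
 0\le\E(v,v)=\E(u,v)-\E(\varphi,v)\le\bigl(\|\cL u\|_\infty+b\bigr)\int v\,dq ,
\]
and i) forces $v=0$.
\end{proof}

\section{Feller Property and Lipschitz Estimate}

\subsection{Continuity up to the Boundary}

In this subsection $\delta>0$ is arbitrary.

\begin{proposition}\label{cont}
Every $u\in\Db$ extends continuously to $\Sb$.
\end{proposition}

Fix $u\in\Db$ and $z\in\partial\Sigma$. Let $J=I(z)$ and
\[
 \Gamma=\{\xi\in\R^N:\ n_i\cdot\xi>0\text{ for all }i\in J\}.
\]
We have $g_i(z+r\xi)=g_i(z)+r\,n_i\cdot\xi$. So for $\xi$ in a bounded set and
$r>0$ small, $z+r\xi\in\Sigma$ if and only if $\xi\in\Gamma$, and likewise for
the closures. Put
\[
 u_r(\xi)=u(z+r\xi),\qquad s_r(\xi)=r^{-|J|(\delta-1)/2}\,s(z+r\xi).
\]
As $r\to0$, $s_r$ converges in $C^2_{\rm loc}(\Gamma)$ to a positive multiple
$s_0$ of $\prod_{i\in J}(n_i\cdot\xi)^{(\delta-1)/2}$. By \eqref{poisson},
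\[
 \Delta(s_ru_r)=r^2s_r\,(\cL u)(z+r\,\cdot)+u_r\,\Delta s_r .
\]
By (P) and the Arzel\`a--Ascoli theorem there are $r_k\downarrow0$ such that
$u_{r_k}$ converges locally uniformly in $\Gamma$ to a function $V$, and
$\Delta(s_0V)=V\Delta s_0$. Two applications of (P) give $V\in C^2(\Gamma)$, so
\begin{equation}\label{limit}
 \Delta V+2\,\nabla\log s_0\cdot\nabla V=0\qquad\text{in }\Gamma .
\end{equation}
Clearly $V\le M:=u^*(z)$. The next lemma is the key step.

\begin{lemma}\label{attain}
There is a point $p$ in the open cone $\Gamma$ with $V(p)=M$.
\end{lemma}

\begin{proof}
For $\xi\in\Gb$ let
\[
 V^*(\xi)=\lim_{j\to\infty}\ \sup\bigl\{u^*(z+r_k\xi'):\ k\ge j,\
 \xi'\in\Gb,\ |\xi'-\xi|<1/j\bigr\}.
\]
This function is upper semicontinuous, it equals $V$ on $\Gamma$, and
$V^*\le M=V^*(0)$. Among the points of $\Gb$ where $V^*=M$, choose $p$ such that
\[
 I=\{i\in J:\ n_i\cdot p=0\}
\]
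has the fewest elements. We must show that $I$ is empty. Suppose it is not.

\smallskip
\emph{The barrier.} Let $\Pi$ be the orthogonal projection onto the span of
$\{n_i:i\in I\}$. It has rank $|I|$, and $\Pi p=0$. With $K=N/\delta$, put
\[
 \psi(\xi)=|(1-\Pi)(\xi-p)|^2-K|\Pi\xi|^2,\qquad
 \psi_r(x)=\psi\Bigl(\frac{x-z}r\Bigr).
\]
Then $\psi(p)=0$, $\nabla\psi(p)=0$, $\Delta\psi=2(N-|I|)-2K|I|$, and
\begin{equation}\label{normal}
 n_i\cdot\nabla\psi(\xi)=-2K\,n_i\cdot\xi\qquad\text{for }i\in I.
\end{equation}
For $i\in I$ we have $g_i(z+r\xi)=r\,n_i\cdot\xi$, so the singular terms in
\eqref{L} become constants:
\[
 r^2L\psi_r(z+r\xi)=2(N-|I|)-2K\delta|I|
  +(\delta-1)\sum_{i\notin I}\frac{r}{g_i(z+r\xi)}\,n_i\cdot\nabla\psi(\xi).
\]
Since $K\delta=N$ and $|I|\ge1$, the first two terms add up to at most $-2$. For
$i\notin I$, the factor $r/g_i(z+r\xi)$ is bounded for $\xi$ near $p$, uniformly
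in small $r$, and $\nabla\psi(p)=0$. We can therefore fix a ball $B=B_R(p)$ such
that $n_i\cdot\xi>0$ on $\overline B$ for $i\in J\setminus I$, and such that for
all small $r$
\begin{equation}\label{barrier}
 L\psi_r\le-r^{-2}\qquad\text{on }(z+rB)\cap\Sigma .
\end{equation}

\smallskip
\emph{The values on the sphere.} Let $S=\partial B\cap\Gb$. Suppose that
$\xi\in S$ and $V^*(\xi)=M$. The set $\{i\in J:n_i\cdot\xi=0\}$ is contained in
$I$, so it equals $I$ by minimality. Hence $\Pi\xi=0$ and $\psi(\xi)=R^2>0$.

It follows that $V^*<M$ on the compact set $S\cap\{\psi\le0\}$, and by upper
semicontinuity $V^*$ stays away from $M$ there. For small $\eps>0$ we thus have
$V^*-\eps\psi<M$ on all of $S$. Again by upper semicontinuity, there is $a<M$
with $V^*-\eps\psi<a$ on $S$. By the definition of $V^*$ and the compactness of
$S$, for all large $k$
\begin{equation}\label{sphere}
 u^*(z+r_k\xi)-\eps\psi(\xi)\le a\qquad\text{for }\xi\in S .
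\end{equation}

\smallskip
\emph{Comparison.} For large $k$, Proposition~\ref{comp} applies to
$\varphi=\eps\psi_{r_k}$ on the ball $z+r_kB$. Indeed, i) follows from
\eqref{barrier}. Condition ii) holds for $i\in I$ by \eqref{normal}, and for
$i\notin I$ because $g_i>0$ on the closed ball. So \eqref{sphere} holds for all
$\xi\in B\cap\Gb$. Letting $k\to\infty$ and $\xi\to p$ gives $M=V^*(p)\le a$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cont}]
By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, a $C^2$ solution of
$\Delta V+b\cdot\nabla V=0$ in a connected open set, with $b$ locally bounded,
is constant if it attains its supremum. Hence \eqref{limit} and
Lemma~\ref{attain} give $V\equiv u^*(z)$. The same argument for $-u$, with the
same sequence $(r_k)$, gives $-V\equiv(-u)^*(z)$. So the upper and lower limits
of $u$ at $z$ coincide. This holds for every $z\in\partial\Sigma$, and $u$ is
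continuous in $\Sigma$.
\end{proof}

\subsection{Feller Property}

\begin{proof}[Proof of the first statement of Theorem~\ref{main}]
We have just shown that $\Db\subset C(\Sb)$. We claim that this subspace is
dense. Let $\mathcal A$ be the set of $f\in C^\infty(\Sb)$ such that
$(n_i\cdot\nabla f)/g_i$ is bounded on $\Sigma$ for every $i$. For
$f\in\mathcal A$ the function $Lf$ is bounded. Lemma~\ref{ibp}, applied to $f$
and $-f$, gives $\E(f,v)=-\int v\,Lf\,dq$ for Lipschitz $v\ge0$, and hence for
all $v\in D(\E)$ by linearity and density. Thus $\mathcal A\subset\Db$.

The set $\mathcal A$ is an algebra containing the constants. For $z\in\Sb$ it
also contains every smooth bump function $f(x)=\chi(|x-z|^2)$ of sufficiently
small support, because
\[
 n_i\cdot\nabla f(x)=2\chi'(|x-z|^2)\,\bigl(g_i(x)-g_i(z)\bigr)
\]
is $O(g_i)$ if $i\in I(z)$ and vanishes near $\{g_i=0\}$ otherwise. So
$\mathcal A$ separates points, and the claim follows from the Stone--Weierstrass
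theorem.

For $f\in\Db$ we have $\cL P_tf=P_t\cL f$ and
$P_tf-f=\int_0^tP_\tau\cL f\,d\tau$. Therefore
\[
 P_tf\in\Db\subset C(\Sb),\qquad \|P_tf-f\|_\infty\le t\,\|\cL f\|_\infty .
\]
Since $P_t$ is a contraction in $L^\infty$ and $q$ has full support, density
gives $P_tf\in C(\Sb)$ and $\|P_tf-f\|_\infty\to0$ as $t\to0$ for every
$f\in C(\Sb)$.
\end{proof}

\subsection{Lipschitz Estimate for $\beta\ge N+1$}

Now let $\delta\ge1$ and $\kappa=(\delta-1)k_N$. The matrix
$\sum_in_in_i^{\mathsf T}$ has $2$ on the diagonal, $-1$ next to it and $0$
elsewhere, and its smallest eigenvalue is $k_N$. As $0<g_i<1$ on $\Sigma$, the
drift $b=(\delta-1)\sum_in_i/g_i$ of $L$ satisfies
\begin{equation}\label{monotone}
 (b(x)-b(y))\cdot(x-y)
 =-(\delta-1)\sum_{i=0}^N\frac{(n_i\cdot(x-y))^2}{g_i(x)g_i(y)}
 \le-\kappa|x-y|^2 .
\end{equation}
This is the convexity computation of \cite{AvR09}. We derive \eqref{contraction}
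from its resolvent version.

\begin{proposition}\label{resolvent}
If $f$ is Lipschitz on $\Sb$, $\lambda>0$ and $u=(\lambda-\cL)^{-1}f$, then
$\Lip(u)\le\Lip(f)/(\lambda+\kappa)$.
\end{proposition}

The boundary is dealt with by the following lemma.

\begin{lemma}\label{touch}
Let $\delta\ge1$, $u\in\Db$ and $x_0\in\partial\Sigma$. Let $\varphi_0$ be smooth
near $x_0$, with $n_i\cdot\nabla\varphi_0(x_0)<0$ for all $i\in I(x_0)$. Then
$u-\varphi_0$ does not have a local maximum on $\Sb$ at $x_0$.
\end{lemma}

\begin{proof}
Suppose it does. Fix $j\in I(x_0)$ and put
\[
 \varphi=\varphi_0+|x-x_0|^2+\eta g_j-Kg_j^2 .
\]
The gradient $\nabla\varphi(x_0)=\nabla\varphi_0(x_0)+\eta n_j$ does not depend
on $K$. Choose first $\eta>0$ small and then $K>0$ large, so that at $x_0$
\[
 n_i\cdot\nabla\varphi<0\quad(i\in I(x_0)),\qquad
 \Delta\varphi+(\delta-1)\sum_{i\notin I(x_0)}\frac{n_i\cdot\nabla\varphi}{g_i}
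 <-\|\cL u\|_\infty-1 .
\]
On a small closed ball $\overline B=\overline{B_R(x_0)}$ these inequalities
persist, $Kg_j\le\eta$, and $g_i>0$ for $i\notin I(x_0)$. The remaining terms of
$L\varphi$, those with $i\in I(x_0)$, are nonpositive because $\delta\ge1$. So
Proposition~\ref{comp} applies. If $R$ is small enough, then
$u-\varphi\le(u-\varphi)(x_0)-R^2$ on $\partial B\cap\Sb$. The same bound must
then hold at $x_0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{resolvent}]
We have $u\in\Db\subset C(\Sb)$. By \eqref{poisson} and (P), $u\in C^2(\Sigma)$
and $\lambda u-Lu=f$ in $\Sigma$. Let $\bar x$ be the point at which all gaps
equal $1/(N+1)$, and let $h(x)=|x-\bar x|^2$. Since $b(\bar x)=0$,
\eqref{monotone} gives $Lh\le2N$. Put $A=\Lip(f)/(\lambda+\kappa)$. For $\eps>0$
let $(x_0,y_0)$ maximize
\[
 \Phi(x,y)=u(x)-u(y)-A|x-y|-\eps h(x)-\eps h(y)
\]
over $\Sb\times\Sb$. It suffices to prove $\Phi(x_0,y_0)\le4N\eps/\lambda$ and
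let $\eps\to0$. This bound is clear if $x_0=y_0$, so assume $x_0\ne y_0$.

With $\varphi_0(x)=A|x-y_0|+\eps h(x)$, the function $u-\varphi_0$ is maximal at
$x_0$. For $i\in I(x_0)$,
\[
 n_i\cdot\nabla\varphi_0(x_0)=-A\,\frac{g_i(y_0)}{|x_0-y_0|}-2\eps g_i(\bar x)<0 .
\]
By Lemma~\ref{touch}, $x_0\in\Sigma$. The same argument for $-u$ gives
$y_0\in\Sigma$.

Let $e=(x_0-y_0)/|x_0-y_0|$. The first order conditions, and the maximality of
$w\mapsto\Phi(x_0+w,y_0+w)$ at $w=0$, yield
\[
 \nabla(u-\eps h)(x_0)=Ae=\nabla(u+\eps h)(y_0),\qquad
 \Delta(u-\eps h)(x_0)\le\Delta(u+\eps h)(y_0).
\]
Together with $Lh\le2N$ and \eqref{monotone}, this gives
\[
 Lu(x_0)-Lu(y_0)\le Ae\cdot(b(x_0)-b(y_0))+4N\eps\le-\kappa A|x_0-y_0|+4N\eps .
\]
Using $\lambda u=f+Lu$, we conclude that
\[
 \lambda\bigl(u(x_0)-u(y_0)\bigr)\le(\Lip(f)-\kappa A)|x_0-y_0|+4N\eps
 =\lambda A|x_0-y_0|+4N\eps ,
\]
which implies the required bound.
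\end{proof}

\begin{proof}[Proof of \eqref{contraction}]
By Proposition~\ref{resolvent}, $f_m=(1-\frac tm\cL)^{-m}f$ satisfies
$\Lip(f_m)\le(1+\kappa t/m)^{-m}\Lip(f)$. By the spectral theorem, $f_m\to P_tf$
in $L^2(q)$, hence almost everywhere along a subsequence. Since $P_tf$ is
continuous, $\Lip(P_tf)\le e^{-\kappa t}\Lip(f)$. This completes the proof of
Theorem~\ref{main}.
\end{proof}

\section{Strong Feller Property}

In view of Proposition~\ref{cont}, Corollary~\ref{strong} only requires that
$P_t$ map $L^2(q)$ into $L^\infty$. This follows from a Nash inequality. Such
inequalities for Dirichlet distributions are known \cite{WZ}. For completeness
we derive one from the Euclidean case, using the classical representation of $q$
by normalized independent variables.

\begin{proof}[Proof of Corollary~\ref{strong}]
Fix an integer $\ell\ge\delta$ and let $d=\ell(N+1)$. For
$w=(w_0,\dots,w_N)\in(\R^\ell)^{N+1}\setminus\{0\}$ put $t_i=|w_i|^{\ell/\delta}$
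and $T=\sum_it_i$, and let $X\in\Sb$ be the point with gaps $t_i/T$. The maps $T$
and $X$ are locally Lipschitz, as $\ell/\delta\ge1$. Up to constant factors, the
image of Lebesgue measure under $w\mapsto(t_i)_i$ is $\prod_it_i^{\delta-1}dt_i$,
and so its image under $(T,X)$ is $T^{\beta-1}dT\otimes q$.

Fix a nonzero $\chi\in C_c^\infty(0,\infty)$. For $f\in C^\infty(\Sb)$, the
function $G=\chi(T)f(X)$ is Lipschitz with compact support in $\R^d$, and
\[
 \|G\|_p=c_p\|f\|_{L^p(q)}\quad(p=1,2),\qquad
 \|\nabla G\|_2^2\le C\bigl(\E(f,f)+\|f\|_{L^2(q)}^2\bigr),
\]
with positive constants independent of $f$. Nash's inequality
$\|G\|_2^{2+4/d}\le C\|\nabla G\|_2^2\|G\|_1^{4/d}$ from \cite{Na} now gives
\[
 \|f\|_{L^2(q)}^{2+4/d}\le
 C\bigl(\E(f,f)+\|f\|_{L^2(q)}^2\bigr)\|f\|_{L^1(q)}^{4/d},
\]
and this extends to $D(\E)$ by density. By \cite[Theorem 2.1]{CKS}, such an
inequality implies $\|P_t\|_{L^1\to L^\infty}\le Ce^tt^{-d/2}$. Thus for
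$f\in L^2(q)$, both $P_tf$ and $\cL P_tf=P_{t/2}\cL P_{t/2}f$ are bounded, and
$P_tf\in C(\Sb)$ by Proposition~\ref{cont}.

Finally, let $p_t(x,dy)$ be the transition kernel of the Feller process. For
continuous $f$ we have $|\int f\,dp_t(x,\cdot)|\le C_t\|f\|_{L^2(q)}$, so
$p_t(x,\cdot)$ has a density in $L^2(q)$. By approximation in $L^2(q)$, the
identity $\int f\,dp_t(x,\cdot)=P_tf(x)$ extends to all bounded Borel $f$ and all
$x\in\Sb$, with the continuous version on the right. This is the strong Feller
property.
\end{proof}

\end{document}
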